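# A Short Proof of the Coding Theorem for Authentication with Distortion Criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinian, Wornell, and Chen characterized the encoding and reconstruction distortions at which content can be authenticated after legitimate editing. We give a short, self-contained proof of their theorem. The secret key attaches an exponential random variable to each candidate codeword. The decoder accepts a codeword if this variable falls below a small multiple of the codeword's posterior probability. Because the posterior sums to one for every received signal, a single union bound excludes both wrong decodings and forgeries. No typical sets, code rates, or separate authentication layer are needed. The converse is reduced to one telescoping sum and one application of Carathéodory's theorem, which also yields a smaller auxiliary alphabet.

## I. Introduction

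A conventional signature certifies that content has not changed at all. Images and recordings, however, are routinely compressed, filtered, and edited on their way to a user. For such content one wants to recover a trustworthy approximation of the original when the editing is mild, and never to be misled when it is not.

Martinian, Wornell, and Chen [1] formalized this problem and determined its achievable distortion region. Their forward proof combines a typicality-based random code with a secret subset of admissible codewords. Their converse builds on the Gel'fand–Pinsker argument [2] and on lemmas from information embedding [3]. The requirement that the reconstruction be determined at the encoder is akin to Steinberg's later common reconstruction constraint [4].

Tools for coding with side information have since improved. Li and El Gamal [5] used a race between exponential random variables, also known as the Gumbel-max trick, to sample from a conditional distribution with shared randomness. Li and Anantharam [6] let the decoder run the same race with the posterior distribution. Their Poisson matching lemma gives a very short achievability proof for the Gel'fand–Pinsker theorem, and Liu and Li [7] have applied it to information hiding. Keyed races are also used to watermark generated text, where the detector looks for unusually small exponentials; see, e.g., [8].

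Our contribution is to show that the race itself provides authentication, once it is kept secret and the decoder's race is replaced by a threshold test. The encoder is that of [5], and the decoding metric is that of [6]. Threshold decoding goes back at least to Shannon [9]. The observation that simplifies the proof is that the resulting bound on accepting a wrong codeword holds for every channel, so security needs no argument of its own. Our converse rearranges known ideas: the auxiliary variable of [1], [2], telescoping in the manner of Kramer [10], and functional representation [11].

Sections II and III fix the notation and the model. Section IV states the theorem and describes the scheme, and Section V contains the complete proof. Section VI compares it with other routes, and Section VII concludes. An appendix explains the role of the key in the definition of authenticity.

## II. Notation and Terminology

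All alphabets are finite, and logarithms are to base 2. We write $v_i^j=(v_i,\dots,v_j)$ and $v^n=v_1^n$. Conditional distributions extend to sequences as products, functions extend letter by letter, and distortion measures extend by averaging over the $n$ letters. A *unit exponential* has density $e^{-z}$ on $z>0$.

Besides elementary properties of entropy and the weak law of large numbers, we use two textbook facts [11].

- *Fano's inequality.* If $A$ takes values in $\mathcal A$ and $\hat A$ is a possibly randomized function of $B$, then $H(A|B)\le 1+\Pr[\hat A\ne A]\log|\mathcal A|$.
- *Carathéodory's theorem.* A point in the convex hull of a subset of $\mathbb R^m$ is a convex combination of at most $m+1$ points of that subset.

## III. System Model and Problem Formulation

We follow [1]. The source $S^n$ is i.i.d. with law $p(s)$ on $\mathcal S$. Legitimate editing is described by a memoryless *reference channel* $W(y|x)$ from $\mathcal X$ to $\mathcal Y$. The distortion measures $d_{\rm e}$ on $\mathcal S\times\mathcal X$ and $d_{\rm r}$ on $\mathcal S\times\mathcal S$ take values in $[0,\bar d]$.

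The encoder and decoder share a key $\theta$. It is independent of the source and consists of $k$ bits, where $k$ is unrestricted. The encoder maps $(S^n,\theta)$ to $X^n$. An editor, who knows the design but not the key, passes $X^n$ through an arbitrary channel $Q(y^n|x^n)$. From $(Y^n,\theta)$ the decoder produces an output $\Phi\in\mathcal S^n\cup\{\varnothing\}$, where $\varnothing$ is a refusal. The encoder and decoder may be randomized.

### A. Authenticity

The decoder aims at a reconstruction that the editor cannot influence.

**Definition 1.** An *authentic reconstruction* is a random sequence $\hat S^n\in\mathcal S^n$, whose joint law with $(\theta,S^n,X^n)$ is specified by the system, such that
$$
p(y^n\mid \theta,s^n,x^n,\hat s^n)=Q(y^n|x^n). \tag{1}
$$

This is the Markov condition $\hat S^n\leftrightarrow(S^n,X^n)\leftrightarrow Y^n$ of [1], with the key made explicit. There the key is suppressed from the notation, the reconstruction is regarded as defined by the encoder, and the converse holds the key fixed. The Appendix shows that the theorem would be false if the condition were imposed only after averaging over the key.

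### B. The Distortion Region

For $\epsilon>0$, the three failure events are
$$
\begin{aligned}
\mathcal E_{\rm e}&=\{d_{\rm e}(S^n,X^n)>D_{\rm e}+\epsilon\},\\
\mathcal E_{\rm r}&=\{\Phi=\varnothing\}\cup\{\Phi\neq\varnothing,\ d_{\rm r}(S^n,\Phi)>D_{\rm r}+\epsilon\},\\
\mathcal E_{\rm sa}&=\{\Phi\ne\varnothing,\ \Phi\ne\hat S^n\}.
\end{aligned}
$$
The last is a *successful attack*.

**Definition 2.** The *achievable distortion region* is the closure of the set of pairs $(D_{\rm e},D_{\rm r})$ for which some sequence of systems satisfies the following, for every $\epsilon>0$, as $n\to\infty$: $\Pr[\mathcal E_{\rm sa}]\to0$ for every editor, $\Pr[\mathcal E_{\rm e}]\to0$, and $\Pr[\mathcal E_{\rm r}]\to0$ under the reference channel.

## IV. Characterization of Solution: The Coding Theorem

**Theorem 1** (Martinian, Wornell, and Chen [1])**.** *The pair $(D_{\rm e},D_{\rm r})$ is in the achievable distortion region if and only if there are a finite set $\mathcal U$, a conditional distribution $p(u|s)$, and functions $f:\mathcal U\times\mathcal S\to\mathcal X$ and $g:\mathcal U\to\mathcal S$ such that, under the law $p(s)\,p(u|s)\,1_{x=f(u,s)}\,W(y|x)$,*
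$$
\Delta:=I(U;Y)-I(U;S)\ge0,\qquad E[d_{\rm e}(S,X)]\le D_{\rm e},\qquad E[d_{\rm r}(S,g(U))]\le D_{\rm r}. \tag{2}
$$
*It suffices to take $|\mathcal U|\le|\mathcal S|+|\mathcal X|+2$, and allowing $f$ to be randomized does not change the region.*

The cardinality bound implies both bounds stated in [1], namely $(|\mathcal S|+|\mathcal X|+3)|\mathcal S||\mathcal X|$ for deterministic $f$ and $|\mathcal S|+|\mathcal X|+3$ for randomized $f$.

### A. General System Structure

The key gives every sequence in $\mathcal U^n$ a secret random price. The encoder picks the sequence that is cheapest relative to $p(u^n|S^n)$. The price of its choice is about $2^{-nH(U|S)}$.

The decoder divides a small budget $\delta$ among all sequences in proportion to $p(u^n|Y^n)$, and accepts any sequence whose share exceeds its price. Under the reference channel, the encoder's choice receives about $\delta\,2^{-nH(U|Y)}$. This is enough when $\Delta=H(U|S)-H(U|Y)$ is positive. An attacker can redistribute the budget but cannot increase it, so a wrong sequence is accepted with probability at most $\delta$.

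## V. Proofs

### A. Forward Part: Sufficiency

We need one standard property of exponential random variables.

**Lemma 1.** *Let $a$ be a distribution on a finite set $\mathcal V$, and let $Z(v)$, $v\in\mathcal V$, be independent unit exponentials. Let $T$ be the minimum of $Z(v)/a(v)$ over those $v$ with $a(v)>0$, and let $V$ attain it. Then $V$ has law $a$. Given $V=v$, the variables $T$ and $R(w)=Z(w)-Ta(w)$, $w\ne v$, are independent unit exponentials.*

*Proof.* Up to a null set, the event $\{V=v\}$ is parametrized by
$$
z(v)=t\,a(v),\qquad z(w)=t\,a(w)+r(w)\quad(w\neq v),
$$
where $t$ and all the $r(w)$ are positive. The Jacobian is $a(v)$, and $\sum_w z(w)=t+\sum_{w\ne v}r(w)$. The density of $Z$ on this event therefore becomes $a(v)\,e^{-t}\prod_{w\ne v}e^{-r(w)}$. ∎

Fix $p(u|s)$, $f$, and $g$ satisfying (2). Let $p(u|y)$ be the resulting posterior, taken to be any distribution when $p(y)=0$. Put $\delta=1/n$. We first assume $\Delta>0$ and allow a real-valued key. Steps 4 and 5 remove these two provisos.

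*1) Key Generation.* The key consists of independent unit exponentials $Z(u^n)$, one for each $u^n\in\mathcal U^n$.

*2) Encoding and Decoding.* The encoder computes
$$
U^n=\arg\min_{u^n}\frac{Z(u^n)}{p(u^n|S^n)},\qquad X^n=f(U^n,S^n),\qquad \hat S^n=g(U^n).
$$
As a function of the source and the key, $\hat S^n$ is authentic. The decoder forms the list
$$
\mathcal L=\{u^n:\ Z(u^n)<\delta\,p(u^n|Y^n)\}.
$$
It outputs $\varnothing$ if the list is empty, and otherwise applies $g$ to the first member.

*3) System Failure Probabilities.* Apply Lemma 1 conditionally on $S^n$. It shows that $U^n$ has law exactly $p(\cdot|S^n)$. Moreover, $(S^n,U^n)$ determines $X^n$, so given this pair, $Y^n$ is independent of the key whatever the editor does. Hence, conditionally on $(S^n,U^n,Y^n)$,
$$
Z(U^n)=T\,p(U^n|S^n),\qquad Z(u^n)\ge R(u^n)\quad(u^n\ne U^n), \tag{3}
$$
where $T$ and the $R(u^n)$ are unit exponentials.

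*a) Probability of Successful Attack.* A unit exponential is less than $c\geq 0$ with probability at most $c$. By (3) and the union bound, for every editor,
$$
\Pr[\mathcal E_{\rm sa}]\le\Pr\big[\mathcal L\not\subseteq\{U^n\}\big]\le E\Big[\sum_{u^n}\delta\,p(u^n|Y^n)\Big]=\delta. \tag{4}
$$

*b) Probability of Distortion Violation.* Under the reference channel, the tuples $(S_i,U_i,X_i,Y_i)$ are i.i.d. with the law in Theorem 1. By (3),
$$
\Pr[U^n\notin\mathcal L]=E\left[\exp\left(-\delta\,\frac{p(U^n|Y^n)}{p(U^n|S^n)}\right)\right]. \tag{5}
$$
By the law of large numbers,
$$
\frac1n\log\frac{p(U^n|Y^n)}{p(U^n|S^n)}\to H(U|S)-H(U|Y)=\Delta>0
$$
in probability, so (5) tends to zero. Together with (4), this gives $\mathcal L=\{U^n\}$, and thus $\Phi=\hat S^n$, with probability tending to one. The law of large numbers also shows that $d_{\rm e}(S^n,X^n)$ and $d_{\rm r}(S^n,\hat S^n)$ converge to the expectations in (2). Hence $\Pr[\mathcal E_{\rm e}]\to0$ and $\Pr[\mathcal E_{\rm r}]\to0$.

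*4) The Case $\Delta=0$.* If $I(U;S)=0$, we may take $p(u|s)=p(u)$. Then $U^n$ depends only on the key, and the decoder can output $\hat S^n$ without looking at $Y^n$. The distortions converge as before.

Otherwise $I(X;Y)\ge I(U;Y)=I(U;S)>0$. Modify the single-letter law by tossing an independent coin. With probability $1-\lambda$, keep $U$, $f$, and $g$. With probability $\lambda$, use as both auxiliary variable and channel input a copy of $X$ independent of $S$, and reconstruct arbitrarily. Include the coin in the auxiliary variable. Conditioning on the coin shows that the new value of $\Delta$ is at least
$$
(1-\lambda)I(U;Y)+\lambda I(X;Y)-(1-\lambda)I(U;S)=\lambda I(X;Y)>0 .
$$
Each expected distortion rises by at most $\lambda\bar d$. Since the achievable region is closed, we may let $\lambda\to0$.

*5) A Finite Key.* The system uses $Z$ only through the two tables $s^n\mapsto U^n$ and $y^n\mapsto\Phi$. There are finitely many such pairs of tables. For large $k$, we can round their probabilities to multiples of $2^{-k}$ while changing their law by at most $\delta$ in total variation. Let a uniform $k$-bit key select the pair according to the rounded law. For every editor, each failure probability changes by at most $\delta$. ∎

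### B. Converse Part: Necessity

Let $(D_{\rm e},D_{\rm r})$ be in the achievable region, let $\epsilon>0$, and let the reference channel be in effect. By Definition 2, there is a system of length $n\ge1/\epsilon$ for which, with probability at least $1-\epsilon$,
$$
\Phi=\hat S^n,\qquad d_{\rm e}(S^n,X^n)\le D_{\rm e}+\epsilon,\qquad d_{\rm r}(S^n,\hat S^n)\le D_{\rm r}+\epsilon. \tag{6}
$$

Put $V=(\theta,\hat S^n)$ and $U_i=(V,Y_1^{i-1},S_{i+1}^n)$. With $J$ uniform on $\{1,\dots,n\}$ and independent of everything else, define
$$
U=(J,U_J),\qquad (S,X,Y)=(S_J,X_J,Y_J),\qquad g(U)=\hat S_J .
$$
Then $S$ has law $p(s)$. By (1) and the memorylessness of the reference channel, $Y$ has law $W(\cdot|X)$ given $(U,S,X)$. By (6),
$$
E[d_{\rm e}(S,X)]\le D_{\rm e}+\epsilon(1+\bar d),\qquad E[d_{\rm r}(S,g(U))]\le D_{\rm r}+\epsilon(1+\bar d). \tag{7}
$$

The tuples $(U_i,Y_i)$ and $(U_{i+1},S_{i+1})$ consist of the same variables. The following sum therefore telescopes:
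$$
n\big[H(Y|U)-H(S|U)\big]=\sum_{i=1}^n\big[H(U_i,Y_i)-H(U_i,S_i)\big]=H(V,Y^n)-H(V,S^n).
$$
Since the key is independent of the source, $H(V,S^n)\ge H(\theta)+nH(S)$. By Fano's inequality and (6),
$$
H(V,Y^n)\le H(\theta)+H(Y^n)+H(\hat S^n|\theta,Y^n)\le H(\theta)+nH(Y)+1+n\epsilon\log|\mathcal S| .
$$
Substituting these two bounds and dividing by $n$ gives
$$
I(U;Y)-I(U;S)\ge-\epsilon\,(1+\log|\mathcal S|). \tag{8}
$$

It remains to make $X$ a function of $(U,S)$ and to bound the alphabet.

**Proposition 1.** *Let $(U,S,X,Y)$ be finite-valued, with $S\sim p(s)$ and with $Y\sim W(\cdot|X)$ given $(U,S,X)$, and let $g:\mathcal U\to\mathcal S$. There is another such choice with $X=f(U,S)$ and $|\mathcal U|\le|\mathcal S|+|\mathcal X|+2$ that has the same expected distortions and no smaller value of $\Delta$.*

*Proof.* Draw a table $F$, independent of $(U,S)$, with independent entries $F(u,s)\sim p(x|u,s)$. Generating $X$ as $F(U,S)$ preserves the joint law. Now replace $U$ by $(U,F)$, letting $g$ ignore $F$. This leaves $I(U;S)$ unchanged, does not decrease $I(U;Y)$, and makes $X$ a function $f(U,S)$.

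Next hold $p(s|u)$, $f$, and $g$ fixed, and vary $p(u)$. Each of the following is the average under $p(u)$ of a fixed function of $u$:

- $p(s)$ for all but one $s$, and $p(x)$ for all but one $x$;
- the two expected distortions;
- $H(S|U)-H(Y|U)$.

By Carathéodory's theorem, some $p(u)$ supported on at most $|\mathcal S|+|\mathcal X|+2$ points preserves all of these $|\mathcal S|+|\mathcal X|+1$ numbers. They determine the laws of $S$ and $Y$, and hence also $\Delta=H(Y)-H(S)+H(S|U)-H(Y|U)$. ∎

Thus, for every $\epsilon>0$, (7) and (8) can be met with deterministic $f$ on one fixed alphabet of size $|\mathcal S|+|\mathcal X|+2$. There are finitely many pairs $(f,g)$, the distribution $p(u|s)$ ranges over a compact set, and the three quantities in (2) are continuous in it. Letting $\epsilon\to0$ along a convergent subsequence yields (2). Proposition 1 also shows that randomizing $f$ gains nothing. This completes the proof of Theorem 1. ∎

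## VI. Comparing Proof Architectures

### A. Proofs Based on a Secret Subcode

The forward proof in [1] selects rates for a codebook and a secret subcode. It bounds four typicality failure events, using covering and packing arguments, and analyzes attacks separately. Here (4) does the work of both the packing bound and the attack analysis. No covering argument is needed, because the encoder never fails and produces the desired joint law exactly.

Two points left implicit in [1] are also covered. The editor observes a signal that depends on the key, and (3) accounts for this dependence. The construction in [1] starts from $\Delta>0$, and Step 4 supplies the case of equality.

The converse in [1] introduces a rate function, relies on its concavity, and imports lemmas from [2] and [3] for single-letterization and for deterministic encoding. Section V-B needs no rate function and proves the other two steps directly. Making $f$ deterministic *before* applying Carathéodory's theorem gives both cardinality statements at once.

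### B. Proofs Based on Poisson Matching

One could instead obtain reliability from [6], whose decoder returns the minimizer of $Z(u^n)/p(u^n|Y^n)$. That decoder never refuses, so it gives no protection against forgery. The usual remedy adds an authentication tag, a second code to carry the tag across the reference channel, and an analysis of each. The threshold test removes all of these. It also makes the matching lemma unnecessary, since each price is compared with a number rather than with the other prices.

## VII. Concluding Remarks

The coding theorem of [1] has been derived from one change of variables, one union bound, and a telescoping converse. The argument gives slightly more than the theorem asks. The attack probability is at most $2\delta$ at every block length, uniformly over editors, even those who are shown $S^n$ and $U^n$. When $\Delta>0$, the same proof works with $\delta=2^{-n\gamma}$ for any $0<\gamma<\Delta$.

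As in [1], the key is in general exponentially long, and no claim of computational efficiency is made. We have not treated the Gaussian and layered extensions considered there.

## Appendix: The Role of the Key in Definition 1

This example is not used in the proof. It shows that Theorem 1 fails if (1) is weakened to the chain $\hat S^n\leftrightarrow(S^n,X^n)\leftrightarrow Y^n$ with the key averaged out.

Let $\mathcal S=\mathcal X=\{0,1,*\}$, with source probabilities $\frac14,\frac14,\frac12$. The reference channel passes bits unchanged and replaces $*$ by a fair bit. Let $d_{\rm e}(s,x)=1$ if exactly one of $s,x$ is $*$, and let $d_{\rm r}(s,\hat s)=1$ if $s\notin\{\hat s,*\}$. Both are zero otherwise.

Take $n$ fair key bits, send $X^n=S^n\oplus\theta$ with $*$ left unchanged, and declare $\hat S^n=\Phi=Y^n\oplus\theta$. Under the reference channel both distortions vanish. Given $(S^n,X^n,Y^n)$, the sequence $\hat S^n$ agrees with $S^n$ at its bits and is uniform elsewhere, so the averaged chain holds. The event $\mathcal E_{\rm sa}$ is empty, although an editor can flip any output bit undetected.

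Yet $(0,0)$ violates (2). With zero distortions, $U=u$ forces $S\in\{g(u),*\}$, and $X=*$ exactly when $S=*$. Let $q=\Pr[S=*\mid U=u]$, and let $h$ be the binary entropy function. Then
$$
H(S|U=u)-H(Y|U=u)=h(q)-h(q/2)<\tfrac12,
$$
because the difference is zero at $q=0$, while strict concavity gives $h(q/2)>h(q)/2$ for $q>0$. Since $H(Y)\le1$ and $H(S)=\frac32$, it follows that $\Delta<0$.

## References

[1] E. Martinian, G. W. Wornell, and B. Chen, "Authentication with distortion criteria," *IEEE Trans. Inf. Theory*, vol. 51, no. 7, pp. 2523–2542, 2005; arXiv:cs/0503027.

[2] S. I. Gel'fand and M. S. Pinsker, "Coding for channel with random parameters," *Probl. Control Inf. Theory*, vol. 9, no. 1, pp. 19–31, 1980.

[3] R. J. Barron, B. Chen, and G. W. Wornell, "The duality between information embedding and source coding with side information and some applications," *IEEE Trans. Inf. Theory*, vol. 49, no. 5, 2003.

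[4] Y. Steinberg, "Coding and common reconstruction," *IEEE Trans. Inf. Theory*, vol. 55, no. 11, 2009.

[5] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, vol. 64, no. 11, 2018; arXiv:1701.02827.

[6] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," *IEEE Trans. Inf. Theory*, vol. 67, no. 5, 2021; arXiv:1812.03616.

[7] Y. Liu and C. T. Li, "One-shot information hiding and compound wiretap channels," arXiv:2609.22439, 2026.

[8] R. Kuditipudi, J. Thickstun, T. Hashimoto, and P. Liang, "Robust distortion-free watermarks for language models," *Trans. Mach. Learn. Res.*, 2024.

[9] C. E. Shannon, "Certain results in coding theory for noisy channels," *Inf. Control*, vol. 1, no. 1, pp. 6–25, 1957.

[10] G. Kramer, "Teaching IT: An identity for the Gelfand–Pinsker converse," *IEEE Inf. Theory Soc. Newsletter*, vol. 61, 2011.

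[11] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.
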